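\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of global averaging]{A short proof of global averaging for reaction-diffusion equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antoci and Prizzi proved that the dissipative equation
\[
u_t=\sum_{i,j=1}^N a_{ij}(\omega t)\partial_i\partial_ju-a_0(\omega t)u+f(\omega t,u)+g(\omega t,x),\quad x\in\R^N,
\]
with almost periodic coefficients, has a compact uniform attractor in $H^1(\R^N)$, and that these attractors converge upper-semicontinuously, as $\omega\to+\infty$, to the attractor of the averaged equation. We derive both results, and the convergence of solutions on finite time intervals, from one pointwise inequality and one compactness argument. The proof needs neither an upper bound on $f_u$ nor H\"older continuity in time.
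\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the reaction-diffusion equations
\begin{equation}\label{eq}
u_t=\sum_{i,j=1}^N a_{ij}(\omega t)\partial_i\partial_ju-a_0(\omega t)u+f(\omega t,u)+g(\omega t,x),\quad x\in\R^N,
\end{equation}
in which every coefficient is almost periodic in time and $\omega>0$ is a parameter. Under the growth and sign conditions of Section 2, equation \eqref{eq} defines a global process in $H^1(\R^N)$. Replacing each coefficient by its mean value gives the autonomous equation
\begin{equation}\label{av}
u_t=\sum_{i,j=1}^N \bar a_{ij}\partial_i\partial_ju-\bar a_0u+\bar f(u)+\bar g(x),\quad x\in\R^N,
\end{equation}
and the problem is to compare the dynamics of the two equations for large $\omega$.

For evolution equations with a fixed linear part, averaging on finite time intervals was developed by Henry \cite{He} and by Hale and Verduyn Lunel \cite{HV}, and convergence of global attractors was established by Ilyin \cite{Il}. Equation \eqref{eq} presents two further difficulties: the principal part oscillates, and the embedding $H^1(\R^N)\subset L^2(\R^N)$ is not compact. Both were overcome by Antoci and Prizzi \cite{AP}. They proved that \eqref{eq} has a compact uniform attractor, that its solutions converge to those of \eqref{av}, and, as their main result, that the attractors are upper-semicontinuous in $H^1$ at $\omega=+\infty$ (Theorems 3.9, 4.4 and 4.7 of \cite{AP}).

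Their proof starts from three energy estimates: for $u$, for $\nabla u$ and, after Wang \cite{Wa}, for the tails of $u$. It then compares solutions twice, for nearby coefficients and for $\omega\to+\infty$. Each comparison needs an estimate for the difference of two linear processes and a singular Gronwall inequality; the second also needs a lemma on oscillatory integrals involving the averaged semigroup. The attractors come from the skew-product theory of Chepyzhov and Vishik \cite{CV}. The later treatments known to us keep this approach to averaging. Prizzi \cite{Pr} adapts it to the continuation of isolated invariant sets. \'Cwiszewski and {\L}ukasiak \cite{CL} prove an abstract finite-time theorem, again starting from the convergence of the linear processes.

Our aim is to prove the three theorems of \cite{AP} without either comparison. The sign condition on $f$ implies that $|u|$ lies below the solution of a linear equation. This one inequality bounds the tails of $u$ and the $L^2$-norm of $f(\omega t,u)$, hence also the $H^{3/2}$-norm of $u$, uniformly in $\omega$. Solutions are therefore precompact in $H^1$ before anything is known about their limits, whereas in \cite{AP} compactness in $H^1$ is a consequence of the comparisons. We can then pass to the limit in the equation itself, integrated in time and read in $H^{-1}$. There all the coefficients enter linearly, and the principal part needs no separate treatment. The resulting proposition gives the attractors for fixed $\omega$, and both averaging theorems for $\omega\to+\infty$. No abstract theorem on attractors or on averaging is used.

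The ingredients have all appeared elsewhere; our contribution is to combine them for \eqref{eq}. Domination by a linear equation was used to construct attractors by Arrieta, Cholewa, Dlotko and Rodr\'\i guez-Bernal \cite{ACDR} in unbounded domains, and by Robinson, Rodr\'\i guez-Bernal and Vidal-L\'opez \cite{RRV} for non-autonomous problems. Averaging by compactness and integral convergence of the right-hand side goes back, for ordinary differential equations, to Krasnosel'skii and Krein \cite{KK}. Averaging of attractors by passing to the limit in bounded full solutions is the method of Vishik and Chepyzhov \cite{VC}. We combine tail bounds with the Rellich theorem as in \cite{Wa}, and we take the setting and the Fourier representation of the linear process from \cite{AP}.

Section 2 contains the hypotheses and the a-priori estimates. In Section 3 we prove the compactness proposition and construct the attractors. In Section 4 we deduce the averaging theorems.

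\section{Preliminaries}

We write $\|v\|_r:=\|(1+|\xi|^2)^{r/2}\hat v\|_{L^2}$ for the norm of $H^r=H^r(\R^N)$. Fix $\beta\ge0$, with $\beta\le 2/(N-2)$ if $N\ge3$, so that $H^1\subset L^{2\beta+2}$. Let $\M$ be the Banach space of quadruples $m=(\alpha,\alpha_0,\varphi,\gamma)$, where $\alpha$ is a real symmetric $N\times N$ matrix, $\alpha_0\in\R$, $\varphi\colon\R\to\R$ is differentiable with $\varphi(0)=0$, $\gamma\in L^2$, and
\[
\|m\|_\M:=|\alpha|+|\alpha_0|+\sup_{y\in\R}\frac{|\varphi'(y)|}{1+|y|^\beta}+\|\gamma\|_0<\infty .
\]
Fix $\nu_0,\lambda_0>0$. We call $m$ \emph{dissipative} if
\begin{equation}\label{diss}
\alpha\xi\cdot\xi\ge\nu_0|\xi|^2,\qquad \alpha_0\ge\lambda_0,\qquad \varphi(y)y\le0\qquad(\xi\in\R^N,\ y\in\R).
\end{equation}
Our only hypothesis on \eqref{eq} is the following.
\begin{itemize}
\item[\bf(H)] The map $\tau\mapsto\bigl((a_{ij}(\tau)),a_0(\tau),f(\tau,\cdot),g(\tau,\cdot)\bigr)$ is almost periodic from $\R$ to $\M$, and its values are dissipative.
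\end{itemize}
In \cite{AP} it is assumed in addition that $f_u$ is bounded above and that the coefficients are H\"older continuous in $\tau$.

Let $Q\subset\M$ be a compact set of dissipative elements, to be chosen in Section 3. A \emph{symbol} is a continuous map $\zeta\colon\R\to Q$, written $\zeta(t)=(\alpha(t),\alpha_0(t),\varphi(t,\cdot),\gamma(t))$. Constants $C$ depend only on $N,\beta,\nu_0,\lambda_0$ and $Q$; constants $C_R$ may also depend on $R$. No constant depends on the symbol.

For $m\in\M$ and $v\in H^1$ put
\[
F(m,v):=\sum_{i,j=1}^N\alpha_{ij}\partial_i\partial_jv-\alpha_0v+\varphi(v)+\gamma\in H^{-1}.
\]
This expression is \emph{linear in $m$}. If $\|v\|_1,\|w\|_1\le R$, the mean value theorem and the inequalities of H\"older and Sobolev give
\begin{equation}\label{lip}
\begin{gathered}
\|\varphi(v)-\varphi(w)\|_0+\|F(m,v)-F(m,w)\|_{-1}\le C_R\|m\|_\M\|v-w\|_1,\\
\|F(m,v)\|_{-1}\le C_R\|m\|_\M .
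\end{gathered}
\end{equation}
A \emph{solution with symbol $\zeta$} on an interval $I$ is a locally bounded measurable map $u\colon I\to H^1$ such that
\begin{equation}\label{sol}
u(t)-u(s)=\int_s^tF(\zeta(p),u(p))\,dp\quad\text{in $H^{-1}$, for all $s,t\in I$.}
\end{equation}
It is \emph{full} if $I=\R$, and \emph{bounded} if $\sup_I\|u(t)\|_1<\infty$.

Given a symbol, let $U(t,s)$, $t\ge s$, be the operator with Fourier multiplier
\[
\exp\Bigl\{-\int_s^t\bigl(\alpha(p)\xi\cdot\xi+\alpha_0(p)\bigr)\,dp\Bigr\}.
\]
With $2\kappa:=\min\{\nu_0,\lambda_0\}$, the multiplier is at most $e^{-2\kappa(1+|\xi|^2)(t-s)}$. Hence
\begin{equation}\label{smooth}
\|U(t,s)v\|_{q+r}\le C(t-s)^{-r/2}e^{-\kappa(t-s)}\|v\|_q,\qquad t>s,\quad 0\le r\le 3/2 .
\end{equation}
Set $h(t):=\varphi(t,u(t))+\gamma(t)$, which is locally bounded in $L^2$. On each bounded set of frequencies, \eqref{sol} is a linear ordinary differential equation for $\hat u$ with forcing $\hat h$. So \eqref{sol} is equivalent to
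\begin{equation}\label{voc}
u(t)=U(t,s)u(s)+\int_s^tU(t,p)h(p)\,dp,\qquad s\le t \text{ in } I.
\end{equation}
In particular, solutions belong to $C(I,H^1)\cap C^1(I,H^{-1})$. By \eqref{lip} and \eqref{smooth}, the contraction principle applies to \eqref{voc}. Thus each initial value $u(s)\in H^1$ determines a unique solution, which continues for as long as its $H^1$-norm stays bounded. The classical solutions of \cite{AP} satisfy \eqref{sol}, so they coincide with ours.

In the variable $x$, the operator $U(t,s)$ is $\exp(-\int_s^t\alpha_0)$ times the convolution with the centred Gaussian probability density of covariance $2\int_s^t\alpha$. It therefore preserves positivity. By Chebyshev's inequality, this density has mass at most $C(t-s)k^{-2}$ outside the ball of radius $k$. Writing $[v]_k:=\|v\|_{L^2(\{|x|>k\})}$ and splitting the density at that radius, we get
\begin{equation}\label{lintail}
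[U(t,s)v]_{2k}\le e^{-\kappa(t-s)}\bigl([v]_k+C(t-s)k^{-2}\|v\|_0\bigr).
\end{equation}

All the nonlinear estimates come from the next lemma.

\begin{lemma}\label{dom}
If $u$ is a solution on $[s,T[$, then for every $t\in[s,T[$
\[
|u(t)|\le z(t):=U(t,s)|u(s)|+\int_s^tU(t,p)|\gamma(p)|\,dp\quad\text{a.e. in $\R^N$.}
\]
\end{lemma}

\begin{proof}
We have $z\ge0$ and $|u(s)|\in H^1$. For either choice of sign, $w:=\pm u-z$ is continuous in $H^1$ and $C^1$ in $H^{-1}$, and it satisfies $w(s)\le0$ and
\[
\dot w=\sum_{i,j}\alpha_{ij}\partial_i\partial_jw-\alpha_0w\pm\varphi(t,u)+(\pm\gamma-|\gamma|).
\]
Where $w>0$ we have $\pm u>0$, so $\pm\varphi(t,u)\le0$ by \eqref{diss}. Pairing the equation with $w^+:=\max\{w,0\}\in H^1$ gives
\[
\frac12\frac{d}{dt}\|w^+\|_0^2=\langle\dot w,w^+\rangle\le-\int_{\R^N}\bigl(\alpha\nabla w^+\cdot\nabla w^++\alpha_0(w^+)^2\bigr)\,dx\le0 .
\]
(The equality is the usual chain rule, obtained by mollifying $w$ in $x$.) Hence $w^+=0$.
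\end{proof}

Put $\varepsilon_k:=k^{-2}+\sup\{[\gamma]_k\mid(\alpha,\alpha_0,\varphi,\gamma)\in Q\}$. Since $Q$ is compact, $\varepsilon_k\to0$ as $k\to\infty$.

\begin{proposition}\label{est}
A solution with $\|u(s)\|_1\le R$ extends to $[s,+\infty[$ and satisfies, for $t>s$ and $k>0$,
\begin{gather}
\|u(t)\|_1+\|\dot u(t)\|_{-1}\le C_R,\qquad \|u(t)\|_{3/2}\le C_R\bigl(1+(t-s)^{-1/4}\bigr),\label{bounds}\\
[u(t)]_{2k}\le e^{-\kappa(t-s)}[u(s)]_k+C_R\,\varepsilon_k.\label{tail}
\end{gather}
Moreover, there is a constant $K$, independent of the symbol, such that every bounded full solution satisfies $\|u(t)\|_1\le K$ for all $t\in\R$.
\end{proposition}

\begin{proof}
Since $|u(s)|$ and $u(s)$ have the same $H^1$-norm, \eqref{smooth} gives $\|z(t)\|_1\le C(1+Re^{-\kappa(t-s)})$. By Lemma \ref{dom}, $|\varphi(t,u)|\le C(z+z^{\beta+1})$. As $H^1\subset L^{2\beta+2}$, it follows that
\begin{equation}\label{h}
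\|h(t)\|_0\le C\bigl(1+Re^{-\kappa(t-s)}\bigr)^{\beta+1}.
\end{equation}
For $r=1$ and $r=3/2$ the function $\tau^{-r/2}e^{-\kappa\tau}$ is integrable on $]0,+\infty[$, so \eqref{smooth} and \eqref{voc} yield
\begin{equation}\label{ur}
\|u(t)\|_r\le CR\,(t-s)^{-(r-1)/2}e^{-\kappa(t-s)}+C\sup_{s\le p\le t}\|h(p)\|_0 .
\end{equation}
This proves global existence and, with \eqref{lip} for $\dot u$, the bounds \eqref{bounds}. To obtain \eqref{tail}, use $[u(t)]_{2k}\le[z(t)]_{2k}$ and apply \eqref{lintail} to both terms of $z$.

If $u$ is a bounded full solution, take $R:=\sup_{\R}\|u(t)\|_1$. Letting $s\to-\infty$ in \eqref{h} gives $\|h(t)\|_0\le C$ for all $t$. Letting $s\to-\infty$ in \eqref{ur} then gives $\|u(t)\|_1\le C=:K$.
\end{proof}

\section{Compactness and existence of the attractors}

We need two classical facts on an almost periodic function with values in a Banach space (see \cite{LZ}). Its \emph{hull}, the closure of its translates under uniform convergence on $\R$, is compact. Its averages over $[s,s+T]$ converge to its mean value as $T\to+\infty$, uniformly in $s\in\R$, and hence uniformly over the hull.

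As in \cite{AP}, let $\Sigma$ be the product of the hulls of the four components of the map in (H), and let $\bar\sigma:=((\bar a_{ij}),\bar a_0,\bar f,\bar g)\in\M$ be the mean value of that map. Then $\Sigma$ is compact and invariant under translations, and
\begin{equation}\label{mean}
\mu(T):=\sup_{\sigma\in\Sigma,\ s\in\R}\Bigl\|\frac1T\int_s^{s+T}\sigma(p)\,dp-\bar\sigma\Bigr\|_\M\to0\quad\text{as $T\to+\infty$.}
\end{equation}
From now on $Q:=\{\sigma(0)\mid\sigma\in\Sigma\}\cup\{\bar\sigma\}$. This set is compact and contains all values of all $\sigma\in\Sigma$. Its elements are dissipative, because each condition in \eqref{diss} is a closed convex condition on a single component. Define the sets of symbols
\[
S_\omega:=\{\,t\mapsto\sigma(\omega t)\mid\sigma\in\Sigma\,\}\quad(0<\omega<\infty),\qquad S_\infty:=\{\bar\sigma\}.
\]
By Proposition \ref{est}, each symbol $\zeta$ generates a global process $\Pi^\zeta(t,s)\colon u(s)\mapsto u(t)$ in $H^1$. The process of \eqref{eq} has its symbol in $S_\omega$, and $\pi(t):=\Pi^{\bar\sigma}(t,0)$ is the semiflow of \eqref{av}. For $B,B'\subset H^1$ we put $\dist(B,B'):=\sup_{v\in B}\inf_{w\in B'}\|v-w\|_1$.

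\begin{definition}[Chepyzhov and Vishik \cite{CV}]
A set $\A'\subset H^1$ is uniformly attracting for the family $\{\Pi^\zeta\mid\zeta\in S_\omega\}$ if, for every bounded $B\subset H^1$ and every $s\in\R$,
\[
\lim_{t\to+\infty}\ \sup_{\zeta\in S_\omega}\dist\bigl(\Pi^\zeta(t,s)B,\A'\bigr)=0 .
\]
A closed uniformly attracting set which is contained in every other such set is called the uniform attractor of the family.
\end{definition}

For $\omega<\infty$ this is the $\Sigma$-uniform attractor of \cite{AP}.

Given symbols $\zeta_n$ and $\zeta$, we write $\zeta_n\rightharpoonup\zeta$ if $\int_s^t(\zeta_n-\zeta)\,dp\to0$ in $\M$ for all $s<t$. This covers both uniform convergence and rapid oscillation about a mean. All three theorems below follow from the next proposition.

\begin{proposition}\label{comp}
Let $\zeta_n\rightharpoonup\zeta$, and let $u_n$ be a solution on $[s_n,+\infty[$ with symbol $\zeta_n$ and $\|u_n(s_n)\|_1\le R$. Assume that either
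\begin{enumerate}
\item[(a)] $s_n\to-\infty$, and set $I:=\R$; or
\item[(b)] $s_n=0$ and $u_n(0)\to u_0$ in $L^2$, and set $I:=[0,+\infty[$.
\end{enumerate}
Then there is a bounded solution $u$ on $I$ with symbol $\zeta$ such that, along a subsequence, $u_n\to u$ in $H^1$ uniformly on compact subsets of the interior of $I$. In case {\rm(b)}, $u(0)=u_0$.
\end{proposition}

\begin{proof}
Fix $t\in I$. In both cases \eqref{tail} gives
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\,[u_n(t)]_{2k}=0 .
\]
The sequence $(u_n(t))$ is also bounded in $H^1$. By the Rellich theorem on balls it is precompact in $L^2$, hence in $H^{-1}$. By \eqref{bounds}, the maps $u_n$ have a common Lipschitz constant in $H^{-1}$. The Arzel\`a--Ascoli theorem gives a subsequence which converges in $H^{-1}$, locally uniformly on $I$, to a map $u$ with $\|u(t)\|_1\le C_R$. In case (b), $u(0)=u_0$. Now apply the interpolation inequality
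\[
\|w\|_1\le\|w\|_{-1}^{1/5}\,\|w\|_{3/2}^{4/5}
\]
to $w=u_n(t)-u_l(t)$. By \eqref{bounds}, the convergence holds in $H^1$, uniformly on compact subsets of the interior of $I$.

It remains to pass to the limit in \eqref{sol}. Fix $s<t$ in $I$, and let $v\colon[s,t]\to H^1$ be a step function, equal to $v_j\in u(I)$ on the interval $J_j$ of a finite partition. Since $F$ is linear and continuous in its first argument,
\[
\int_s^t\bigl(F(\zeta_n,v)-F(\zeta,v)\bigr)\,dp=\sum_jF\Bigl(\int_{J_j}(\zeta_n-\zeta)\,dp,\ v_j\Bigr)\to0\quad\text{in $H^{-1}$.}
\]
Therefore, by \eqref{lip} and dominated convergence,
\begin{multline*}
\limsup_{n\to\infty}\Bigl\|\int_s^t\bigl(F(\zeta_n,u_n)-F(\zeta,u)\bigr)\,dp\Bigr\|_{-1}\\
\le C_R\lim_{n\to\infty}\int_s^t\bigl(\|u_n-v\|_1+\|v-u\|_1\bigr)\,dp=2C_R\int_s^t\|u-v\|_1\,dp .
\end{multline*}
As $u$ is bounded and continuous in $H^1$ on $]s,t]$, we can choose $v$ so that the last integral is arbitrarily small. Hence $u$ satisfies \eqref{sol}.
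\end{proof}

\begin{theorem}\label{exist}
Assume {\rm(H)} and let $0<\omega\le\infty$. The set
\[
\A_\omega:=\{\,u(0)\mid u\text{ is a bounded full solution with symbol in }S_\omega\,\}
\]
is non-empty and compact in $H^1$, and it is the uniform attractor of $\{\Pi^\zeta\mid\zeta\in S_\omega\}$. The set $\A_\infty$ is the global attractor of $\pi$.
\end{theorem}

\begin{proof}
By Proposition \ref{est}, $\A_\omega$ is bounded. Since $S_\omega$ is invariant under translations, a bounded full solution $u$ with symbol $\zeta\in S_\omega$ takes all its values in $\A_\omega$. From $u(0)=\Pi^{\zeta(\cdot-t)}(t,0)u(-t)$ we get
\begin{equation}\label{inv}
\A_\omega\subset\bigcup_{\zeta\in S_\omega}\Pi^\zeta(t,0)\A_\omega\qquad\text{for all $t\ge0$.}
\end{equation}

Let $s\in\R$, $t_n\to+\infty$, $\zeta_n\in S_\omega$, and let $(v_n)$ be bounded in $H^1$. Along a subsequence, $\zeta_n(\cdot+t_n)$ converges uniformly to an element of $S_\omega$. Apply Proposition \ref{comp}(a) to $u_n(t):=\Pi^{\zeta_n}(t+t_n,s)v_n$, with $s_n=s-t_n$. At $t=0$ it shows that
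\begin{equation}\label{ac}
\text{a subsequence of $\Pi^{\zeta_n}(t_n,s)v_n$ converges in $H^1$ to a point of $\A_\omega$.}
\end{equation}
Thus $\A_\omega$ is non-empty and uniformly attracting. By \eqref{inv}, every sequence in $\A_\omega$ has the form $\Pi^{\zeta_n}(n,0)v_n$ with $v_n\in\A_\omega$, so \eqref{ac} also shows that $\A_\omega$ is compact. If $\A'$ is closed and uniformly attracting, then \eqref{inv} gives
\[
\dist(\A_\omega,\A')\le\sup_{\zeta\in S_\omega}\dist\bigl(\Pi^\zeta(t,0)\A_\omega,\A'\bigr)\to0\quad\text{as $t\to+\infty$,}
\]
whence $\A_\omega\subset\A'$. Finally, the first paragraph shows that $\pi(t)\A_\infty=\A_\infty$ for $t\ge0$. So $\A_\infty$ is compact, is invariant and attracts bounded sets, that is, it is the global attractor of $\pi$.
\end{proof}

\section{The limit $\omega\to+\infty$}

If $\zeta\in S_\omega$ with $\omega<\infty$, a change of variable in \eqref{mean} gives $\|\int_s^t(\zeta-\bar\sigma)\,dp\|_\M\le(t-s)\mu(\omega(t-s))$ for $s<t$. Consequently
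\begin{equation}\label{weak}
\zeta_n\rightharpoonup\bar\sigma\qquad\text{whenever $\omega_n\to+\infty$ and $\zeta_n\in S_{\omega_n}$.}
\end{equation}
Case (b) of Proposition \ref{comp} now gives averaging on finite time intervals.

\begin{theorem}\label{local}
Assume {\rm(H)}. Let $\omega_n\to+\infty$, $\zeta_n\in S_{\omega_n}$ and $s_n\in\R$. Let $(v_n)$ be bounded in $H^1$, with $v_n\to v$ in $L^2$. Then
\[
\sup_{\delta\le t\le T}\bigl\|\Pi^{\zeta_n}(s_n+t,s_n)v_n-\pi(t)v\bigr\|_1\to0\qquad\text{for all $0<\delta<T$.}
\]
In particular, $\Pi^{\zeta_n}(t_n,s_n)v_n\to\pi(t-s)v$ in $H^1$ if $s_n\to s$ and $t_n\to t>s$.
\end{theorem}

\begin{proof}
The solution $u_n(t):=\Pi^{\zeta_n}(s_n+t,s_n)v_n$ has symbol $\zeta_n(s_n+\cdot)\in S_{\omega_n}$. By \eqref{weak} and Proposition \ref{comp}(b), every subsequence of $(u_n)$ has a further subsequence which converges in $C([\delta,T],H^1)$ to a solution with symbol $\bar\sigma$ and initial value $v$. By uniqueness this solution is $\pi(\cdot)v$, so the whole sequence converges. The last assertion follows from the continuity of $\pi(\cdot)v$.
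\end{proof}

\begin{remark}
If $v_n\to v$ in $H^1$, one may take $\delta=0$. Indeed, let $U_n$ be the linear process associated with the symbol of $u_n$, and let $\|v_n\|_1\le R$. By \eqref{smooth}, \eqref{voc} and \eqref{h},
\[
\|u_n(t)-v\|_1\le C\|v_n-v\|_1+\|U_n(t,0)v-v\|_1+C_R\,t^{1/2}.
\]
The multiplier of $U_n(t,0)$ lies between $e^{-Ct(1+|\xi|^2)}$ and $1$, so the last two terms tend to $0$ as $t\to0$, uniformly in $n$.
\end{remark}

Case (a) gives the main result, the upper-semicontinuity of the attractors.

\begin{theorem}\label{main}
Assume {\rm(H)}. For every $\delta>0$ there is $\bar\omega>0$ such that
\[
\dist(\A_\omega,\A_\infty)=\max_{v\in\A_\omega}\,\min_{w\in\A_\infty}\|v-w\|_{1}<\delta\qquad\text{for all $\omega\ge\bar\omega$.}
\]
\end{theorem}

\begin{proof}
Otherwise there are $\omega_n\to+\infty$ and bounded full solutions $u_n$, with symbols $\zeta_n\in S_{\omega_n}$, such that $u_n(0)$ has distance at least $\delta$ from $\A_\infty$. By Proposition \ref{est}, $\|u_n(-n)\|_1\le K$, and by \eqref{weak}, $\zeta_n\rightharpoonup\bar\sigma$. Proposition \ref{comp}(a), with $s_n=-n$, gives a bounded full solution $u$ with symbol $\bar\sigma$ such that $u_n(0)\to u(0)$ in $H^1$ along a subsequence. Since $u(0)\in\A_\infty$, this is a contradiction.
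\end{proof}

\end{document}
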